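\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\half}{\tfrac12}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\numberwithin{equation}{section}

\title{Betti Tables of All Graded Modules Over the Cone of a Plane Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

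\begin{document}

\begin{abstract}
We determine, up to a scalar multiple, the Betti tables of all finitely generated graded modules over the homogeneous coordinate ring $R$ of a plane cubic. Every table is uniquely a positive rational combination of extremal tables along a chain of degree sequences, and the combination is found by a finite algorithm.

The extremal tables are those of explicit pure resolutions, of the modules $R/\m^a$ for $a\geq 1$, and of the Matlis dual of $R/\m^2$. The same description holds over every cubic hypersurface for modules whose depth is within two of the dimension of the ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E\subset\PP^2$ be a smooth cubic over an algebraically closed field $k$ of any characteristic, and let
$$
R=\bigoplus_{i\geq0}H^0(E,\OO(i))
$$
be its homogeneous coordinate ring, with irrelevant ideal $\m$. This is the simplest cone over a Calabi--Yau variety of positive dimension. A finitely generated graded $R$-module $M$ has a minimal free resolution $F_\bullet$, usually infinite, with $F_i=\bigoplus_jR(-j)^{\beta_{i,j}}$. The array $\beta(M)=(\beta_{i,j})$ is its Betti table. We ask which tables occur.

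For maximal Cohen--Macaulay (MCM) modules the answer was given by Pavlov \cite{Pav21}, using Orlov's equivalence and Atiyah's classification of vector bundles. The second syzygy of any module is MCM, so his result describes the periodic tail of every resolution. It does not say which tails can follow which presentations $F_1\to F_0$.

Let us recall what is known about the general question. Boij and S\"oderberg \cite{BS08} proposed to study the cone of nonnegative rational combinations of Betti tables. Over a polynomial ring this cone is spanned by tables of pure resolutions, and every table decomposes uniquely along a chain \cite{EFW11,ES09,BS12}. Berkesch, Burke, Erman and Gibbons \cite{BBEG12} found the cone for $k[x]/(x^n)$ and for a quadric in two variables. Rational normal curves and three points in the plane were treated in \cite{KS15} and \cite{GS16}. Eisenbud and Erman \cite{EE17} described bounded free complexes with finite length homology over any ring with an Ulrich sheaf. They also wrote infinite resolutions as infinite sums of shifted finite ones, which gives necessary conditions on a table.

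Hypersurfaces of degree at least three are different. It was observed in \cite{BBEG12} that, in two or more variables, the table of the residue field is extremal but not pure. So pure tables cannot span the cone; see \cite{AJK26} for recent work on when they do. We know of no published description of the cone for a hypersurface of degree at least three and dimension at least two. Here we give one for $R$.

A \emph{degree sequence} is a sequence $d=(d_0<d_1<d_2<d_3)$ with $d_0\in\Z$, the other entries in $\Z\cup\{\infty\}$, and $d_3\in\{d_2+1,d_2+2,\infty\}$. We agree that $\infty<\infty$. We write $d\leq d'$ if $d_0\leq d_0'$, $d_1\leq d_1'$, and $(d_2,d_3)\leq(d_2',d_3')$ lexicographically.

To each $d$ we attach a table $\pi(d)$. For $d_0=0$ it is given in Table~\ref{rays}, where $j^{\,n}$ stands for $R(-j)^n$. In general it is obtained by a shift of internal degree. If $d_3<\infty$, the table continues by $F_{i+2}=F_i(-3)$ for $i\geq2$.

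\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
$d$ & $F_0$ & $F_1$ & $F_2$ & $F_3$\\
\hline
$(0,\infty,\infty,\infty)$ & $0^1$ & & &\\
$(0,a,\infty,\infty)$ & $0^1$ & $a^1$ & &\\
$(0,a,b,\infty)$ & $0^{b-a}$ & $a^b$ & $b^a$ &\\
$(0,a,b,b+1)$, $b\geq a+2$ & $0^{b-a-1}$ & $a^{b-1}$ & $b^{3a}$ & $(b+1)^{3a}$\\
$(0,a,b,b+2)$, $b\geq3$ & $0^{2b-2a-1}$ & $a^{2b-1}$ & $b^{3a}$ & $(b+2)^{3a}$\\
\hline
$(0,a,a+1,a+2)$, $a\geq2$ & $0^1$ & $a^{3a}$ & $(a+1)^{6a-3}$ & $(a+2)^{3a-3},(a+3)^{3a}$\\
$(0,1,2,3)$ & $0^1$ & $1^3$ & $2^3,3^1$ & $3^1,4^3$\\
$(0,1,2,4)$ & $0^3$ & $1^8$ & $2^6,3^3$ & $4^9$\\
\hline
\end{tabular}
\medskip
\caption{The extremal tables.}\label{rays}
\end{table}

\begin{Thm}\label{main}
\begin{enumerate}
\item For every degree sequence $d$, a positive multiple of $\pi(d)$ is the Betti table of a Cohen--Macaulay $R$-module. The last three rows of Table~\ref{rays} are the tables of $R/\m^a$, of $k$, and of the Matlis dual of $R/\m^2$ shifted to be generated in degree $0$.
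\item The Betti table of every nonzero finitely generated graded $R$-module has a unique expression
$$
\beta(M)=c_1\pi(d^1)+\dots+c_t\pi(d^t),\qquad d^1<\dots<d^t,
$$
with positive rational coefficients.
\item The tables $\pi(d)$ span exactly the extremal rays of the cone of Betti tables over $R$.
\end{enumerate}
\end{Thm}

We also describe the cone by linear inequalities and list the degree sequences of pure resolutions (Corollary~\ref{pure}). The theorem extends to all ternary cubics, including singular and nonreduced ones, and in part to higher dimensions.

\begin{Thm}\label{all}
Let $f$ be a nonzero cubic form in $n\geq3$ variables. Over $k[x_1,\dots,x_n]/(f)$, the Betti tables of finitely generated graded modules of depth at least $n-3$ span the cone of Theorem~\ref{main}.
\end{Thm}

The proof compares the Harder--Narasimhan filtration of the second syzygy sheaf with the degree filtration of $F_1$. This gives four families of inequalities. One of them is of the kind used by Eisenbud and Schreyer \cite{ES09}. The others also count the maps from the syzygy sheaf to $\OO(j)$ and to $\Omega^1_{\PP^2}(j)|_E$, and they account for the rays that are not pure. The subtraction algorithm that follows is modelled on the one in \cite{BS08,ES09}. The extremal modules come from general representations of Kronecker quivers.

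Our results concern the rational cone. We do not determine which of its lattice points are Betti tables. We also leave open the case of plane curves of higher degree, and of modules of smaller depth over cubics in more variables.

\section{Preliminaries}

All modules are graded and finitely generated. We write $t_+=\max(t,0)$ and $\hom=\dim\Hom$.

\subsection{Vector bundles on $E$}

The \emph{level} of a nonzero vector bundle $\A$ is
$$
c(\A)=-\frac{\deg\A}{3\rk\A},
$$
so that $\OO(-j)$ has level $j$. We use the following consequences of Atiyah's classification; see \cite{Atiyah57} and \cite[Chapter 14]{Pol03}. There are infinitely many stable bundles of each rational level. An indecomposable bundle $\A$ is semistable, and is an iterated extension of copies of one stable bundle, its \emph{stable factor}. For any stable bundle $\Ss$,
\begin{equation}\label{hom}
\begin{split}
\hom(\A,\Ss)&=3\rk\A\,\rk\Ss\,\bigl(c(\A)-c(\Ss)\bigr)_++\epsilon,\\
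\hom(\Ss,\A)&=3\rk\A\,\rk\Ss\,\bigl(c(\Ss)-c(\A)\bigr)_++\epsilon,
\end{split}
\end{equation}
where $\epsilon=1$ if $\Ss$ is the stable factor of $\A$, and $\epsilon=0$ otherwise.

Put $\Omega=\Omega^1_{\PP^2}|_E$. The Euler sequence reads
\begin{equation}\label{euler}
0\to\Omega(1)\to R_1\otimes\OO\to\OO(1)\to0.
\end{equation}
The bundle $\Omega(1)^\vee$ has rank $2$ and degree $3$. It is globally generated and has no trivial quotient, so its line bundle quotients have degree at least $2$. Hence $\Omega$ is stable. For $c\in\half\Z$ define a stable bundle of level $c$ by
$$
\Ss_c=\OO(-c)\ \text{ if }c\in\Z,\qquad \Ss_c=\Omega(\tfrac32-c)\ \text{ if }c\notin\Z.
$$
Then $\Ss_c^\vee\cong\Ss_{-c}$. We call an indecomposable bundle \emph{special} if its stable factor is some $\Ss_c$.

\subsection{Betti tables of MCM modules}

For $c\in\half\Z$ let $u_c$ be the table with $\beta_{i+2,j+3}=\beta_{i,j}$ for $i\geq0$ whose nonzero entries for $i=0,1$ are
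$$
\beta_{0,c+1}=\beta_{1,c+2}=3\ \text{ if }c\in\Z,\qquad
\beta_{0,c+1/2}=\beta_{1,c+5/2}=\tfrac32\ \text{ if }c\notin\Z.
$$
The next lemma is Pavlov's classification \cite{Pav21} in our normalization. We include a direct proof.

\begin{Lem}\label{MCM}
Let $\A$ be an indecomposable bundle of rank $r$ and level $c$, not of the form $\OO(j)$. The MCM module $\Gamma_*\A$ has the following Betti table.
\begin{enumerate}
\item If $\A$ is not special and $c=c_0+\theta$ with $c_0\in\half\Z$ and $0\leq\theta<\half$, it is
$r(1-2\theta)\,u_{c_0}+2r\theta\,u_{c_0+1/2}$.
\item If $\A$ is special and $c\in\Z$, it is
$\tfrac23u_{c-1/2}+(r-\tfrac43)\,u_c+\tfrac23u_{c+1/2}$.
\item If $\A$ is special and $c\notin\Z$, it is
$\tfrac13u_{c-1/2}+(r-\tfrac23)\,u_c+\tfrac13u_{c+1/2}$.
\end{enumerate}
In the last two cases $r\geq2$.
\end{Lem}

\begin{proof}
The module has no free summand. By \cite{Eis80}, its minimal resolution is periodic and comes from its resolution of length one over the polynomial ring. Therefore
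$$
\sum_j(\beta_{0,j}-\beta_{1,j})t^j=(1-t)^3\sum_j\hom(\Ss_j,\A)\,t^j.
$$
By \eqref{euler}, the kernel of $R_1\otimes H^0(\A(j-1))\to H^0(\A(j))$ is $\Hom(\Ss_{j-3/2},\A)$. Thus
$$
\beta_{0,j}=\hom(\Ss_j,\A)-3\hom(\Ss_{j-1},\A)+\hom(\Ss_{j-3/2},\A).
$$
Substitute \eqref{hom}. If $\A$ is not special, each Betti number is $r$ times a function of $c$ that is affine between consecutive points of $\half\Z$. At these points the table is $ru_c$. This proves (1).

In case (2), the term $\epsilon$ changes $ru_c$ by adding $1$ to $\beta_{0,c}$ and $\beta_{1,c+3}$, and subtracting $3$ from $\beta_{0,c+1}$ and $\beta_{1,c+2}$. In case (3), it adds $1$ to $\beta_{0,c+3/2}$ and $\beta_{1,c+3/2}$. These are the stated tables.
\end{proof}

\subsection{Refined tables}

Let $\varphi\colon F_1\to F_0$ be a minimal presentation of a module $M$. Let $\F_i$ be the sheaf of $F_i$, and let $\N$ be the kernel of $\F_1\to\F_0$. The second syzygy of $M$ is $\Gamma_*\N$. So from homological degree $2$ on, $\beta(M)$ is a nonnegative combination of the tables $u_c$ and the tables of free modules.

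We need to record slightly more than the coefficients. Introduce a totally ordered set of \emph{symbols}, four for each integer $a$:
$$
\dots<a-\half<a^-<a^0<a^+<a+\half<(a+1)^-<\cdots.
$$
Write $|s|\in\half\Z$ for the number underlying a symbol $s$. Put $u_{a^-}=u_{a^+}=u_a$, and let $u_{a^0}$ be the table of $R(-a)$.

A \emph{refined table} is a triple $v=(b_0,b_1,\nu)$ of finitely supported nonnegative rational functions. The first two are defined on $\Z$, and the third on the symbols. Its Betti table $\beta(v)$ has $\beta_{0,j}=b_0(j)$ and $\beta_{1,j}=b_1(j)$, and equals $\sum_s\nu(s)u_s$ from homological degree $2$ on.

The tables $u_c$ and $u_{a^0}$ are linearly independent. Indeed, a linear relation cannot involve any $u_{a^0}$, by periodicity, and the $u_c$ with least $c$ in a relation has an entry shared with no larger one. Hence $\beta(v)$ determines the numbers
\begin{equation}\label{coord}
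b_0(j),\quad b_1(j),\quad \nu(a^0),\quad \nu(a^-)+\nu(a^+),\quad \nu(a+\half).
\end{equation}

To an indecomposable bundle $\A$ of rank $r$ and level $c$ we attach a function $\nu_\A$ on the symbols. If $\A=\OO(-a)$, it is the unit mass at $a^0$. Otherwise it consists of the coefficients in Lemma~\ref{MCM}, where the coefficient of $u_a$, for $a\in\Z$, is placed as follows:
\begin{itemize}
\item at $a^-$ if $c<a$, and at $a^+$ if $c>a$;
\item if $c=a$, the amount $\frac13$ at $a^-$ and the rest at $a^+$.
\end{itemize}
In all cases $\nu_\A\geq0$, and
\begin{equation}\label{mean}
\sum_s\nu_\A(s)=r,\qquad \sum_s|s|\,\nu_\A(s)=rc.
\end{equation}
Fix a decomposition of $\N$ into indecomposable summands. Define $v(M)$ by $b_i(j)=\beta_{i,j}(M)$ and $\nu=\sum_\A\nu_\A$, the sum being over these summands. Then $\beta(v(M))=\beta(M)$.

\section{The Main Inequalities for Graded Betti Numbers}

For a refined table and integers $a,z$ put
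$$
\Lambda(a,z)=\sum_{j<a}(j-z)b_1(j)+\sum_{j<z}(z-j)b_0(j).
$$

\begin{Thm}\label{ineq}
For every module $M$ and every integer $a$, the refined table $v(M)$ satisfies
\begin{align*}
A(a,z):&\quad \sum_{s\leq a^0}(|s|-z)\nu(s)\leq\Lambda(a,z),\\
B(a,z):&\quad \sum_{s\leq a^+}(|s|-z)\nu(s)-\frac{a-z-1}{2}\,\nu(a+\half)\leq\Lambda(a,z),\\
C(a):&\quad \sum_{s\leq a+1/2}(|s|-a)\nu(s)-2\nu((a+1)^-)\leq\Lambda(a,a)-b_0(a-1),\\
D(a,z):&\quad \sum_{j\leq a}(z-j)b_1(j)\leq\sum_{j<a}(z-j)b_0(j)+\sum_s(z-|s|)_+\,\nu(s).
\end{align*}
Here $z$ is an integer with $z\leq a-1$ in $A$, an integer with $z\leq a-2$ in $B$, and an element of $\half\Z$ with $z\geq a+1$ in $D$.
\end{Thm}

Dividing $D(a,z)$ by $z$ and letting $z$ grow gives
$$
D(a,\infty):\quad \sum_{j\leq a}b_1(j)\leq\sum_{j<a}b_0(j)+\sum_s\nu(s).
$$

The first three families come from one lemma. For an indecomposable bundle $\A$, put $h(\A)=\hom(\A,\OO(-a))$, except that $h(\OO(-a))=0$. In a sum over bundles $\A$, the letters $r$ and $c$ denote the rank and level of $\A$.

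\begin{Lem}\label{master}
Let $z\leq a$ be integers. Divide the summands of $\N$ into two groups, $\N=\N'\oplus\N''$. Suppose that the summands of $\N'$ have level less than $a+1$, and those of $\N''$ have level greater than $z$. Then
\begin{equation}\label{m1}
\sum_{\A\subset\N'}\bigl(r(c-z)-(a-z)h(\A)\bigr)\leq\Lambda(a,z).
\end{equation}
If $z=a$, then also
\begin{equation}\label{m2}
\sum_{\A\subset\N'}\bigl(r(c-a)-\hom(\A,\Ss_{a+1/2})\bigr)\leq\Lambda(a,a)-b_0(a-1).
\end{equation}
\end{Lem}

\begin{proof}
Write $\F_i^{<a}$ for the sum of the summands $\OO(-j)$ of $\F_i$ with $j<a$. The bundle $\N'$ has no nonzero map to $\OO(-j)$ for $j>a$. Let $V\subset k^{b_1(a)}$ be the smallest subspace such that
$$
\N'\subset\G:=\F_1^{<a}\oplus V\otimes\OO(-a).
$$
Then $V^*$ embeds into $\Hom(\N',\OO(-a))$. The resolution is minimal, so these maps vanish on the summands of $\N'$ isomorphic to $\OO(-a)$. Hence $\dim V\leq\sum_{\A\subset\N'}h(\A)$.

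Let $\HH$ be a direct summand of $\F_0$ containing $\varphi(\G)$. Let $\LL\not\cong\OO(z)$ be a line bundle of degree $3z$. The kernel of $\G/\N'\to\HH$ is a subsheaf of $\N/\N'\cong\N''$, and $H^0(\N''\otimes\LL)=0$. Therefore
$$
\chi(\G\otimes\LL)-\chi(\N'\otimes\LL)\leq h^0((\G/\N')\otimes\LL)\leq h^0(\HH\otimes\LL).
$$
After division by $3$, this says
\begin{equation}\label{m0}
\sum_{\A\subset\N'}r(c-z)\leq\sum_{j<a}(j-z)b_1(j)+(a-z)\dim V+\tfrac13h^0(\HH\otimes\LL).
\end{equation}
Taking $\HH=\F_0$ gives \eqref{m1}.

Now let $z=a$. By minimality, $\varphi$ maps $\F_1^{<a}$ into $\F_0^{<a-1}$ and $\G$ into $\F_0^{<a}$. Let $T\subset k^{b_0(a-1)}$ be the smallest subspace such that
$$
\varphi(\G)\subset\HH:=\F_0^{<a-1}\oplus T\otimes\OO(1-a).
$$
Then $T^*$ embeds into $\Hom(V\otimes\OO(-a),\OO(1-a))=V^*\otimes R_1$. Since $\varphi$ vanishes on $\N'$, the space $T^*$ embeds into the kernel of
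$$
\Hom(\N',\OO(-a))\otimes R_1\to\Hom(\N',\OO(1-a)).
$$
By \eqref{euler}, this kernel is $\Hom(\N',\Ss_{a+1/2})$. Finally,
$$
\tfrac13h^0(\HH\otimes\LL)=\sum_{j<a-1}(a-j)b_0(j)+\dim T,
$$
so \eqref{m0} gives \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
The left sides of $A$, $B$ and $C$ are sums of contributions $w(\A)$ of the summands of $\N$. In each case we choose $\N'$. We then check that $w(\A)\leq0$ for the summands of $\N''$, and that $w(\A)$ is at most the corresponding term of Lemma~\ref{master} for the summands of $\N'$. Put $n=a-z$.

\emph{Inequality $A(a,z)$.} Let $\N'$ consist of the summands with $c\leq a$, and use \eqref{m1}.
\begin{itemize}
\item If $c<a$ or $\A=\OO(-a)$, then $\nu_\A$ is supported on symbols $s\leq a^0$. So $w=r(c-z)$ by \eqref{mean}, and $h=0$.
\item If $c=a$ and $\A$ is not special, then $w=n/3\leq rn$ and $h=0$.
\item If $c=a$, $\A$ is special and $r\geq2$, then $w=n-\frac13\leq(r-1)n$ and $h=1$.
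\item If $c>a$, then $w=0$.
\end{itemize}

\emph{Inequality $B(a,z)$.} Here $n\geq2$. Let $\N'$ consist of the summands with $c<a+\half$, and use \eqref{m1}.
\begin{itemize}
\item If $c<a$ or $\A=\OO(-a)$, we argue as before.
\item If $c=a+\theta$ with $0\leq\theta<\half$ and $\A$ is not special, then $h=3r\theta$ and
$$
w=rn(1-2\theta)-r\theta(n-1)=r(c-z)-nh.
$$
\item If $c=a$, $\A$ is special and $r\geq2$, then $h=1$ and
$$
w=\tfrac23(n-\half)+(r-\tfrac43)n-\tfrac13(n-1)=(r-1)n.
$$
\item If $c\geq a+\half$, a positive term occurs only when $\A$ is special and $c=a+\half$. In that case $r\geq 2$ and
$$
w=\tfrac n3-\tfrac12(r-\tfrac23)(n-1)\leq\tfrac{2-n}3\leq0.
$$
\end{itemize}

\emph{Inequality $C(a)$.} Let $\N'$ consist of the summands with $c<a+1$, and use \eqref{m2}. For such a summand, $\nu_\A$ is supported on symbols $s\leq(a+1)^-$. So \eqref{mean} gives
$$
w=r(c-a)-3\nu_\A((a+1)^-).
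$$
Moreover $3\nu_\A((a+1)^-)=\hom(\A,\Ss_{a+1/2})$. Indeed, by Lemma~\ref{MCM} and \eqref{hom}, both sides equal $6r(c-a-\half)_+$, increased by $1$ if the stable factor of $\A$ is $\Ss_{a+1/2}$. If $c\geq a+1$, a positive term occurs only when $\A$ is special, $c=a+1$ and $r\geq2$. Then $w=\frac13-\frac23<0$.

\emph{Inequality $D(a,z)$.} Choose a stable bundle $\LL$ of level $-z$ whose dual is not the stable factor of any summand of $\N$. The map $\varphi$ sends $\F_1^{<a+1}$ into $\F_0^{<a}$, with kernel contained in $\N$. Tensor with $\LL$, take sections, and divide by $3\rk\LL$. This gives
$$
\sum_{j\leq a}(z-j)b_1(j)\leq\sum_{j<a}(z-j)b_0(j)+\sum_{\A\subset\N}r(z-c)_+.
$$
By \eqref{mean} and convexity, $r(z-c)_+\leq\sum_s(z-|s|)_+\nu_\A(s)$.
\end{proof}

\section{The Cone of Betti Tables}

\subsection{The extremal modules}

A triple $(p,a,s)$ is \emph{admissible} if it has one of the forms $(p,\infty,\infty)$, or $(p,a,\infty)$ with integers $p<a$, or $(p,a,s)$ with integers $p<a$ and a symbol $s\geq a^+$.

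Let $e_0(j)$, $e_1(j)$ and $e(s)$ be the unit refined tables. To each admissible triple we attach a refined table $\sigma(p,a,s)$. Put
$$
\sigma(p,\infty,\infty)=e_0(p),\qquad\sigma(p,a,\infty)=e_0(p)+e_1(a).
$$
For $s<\infty$ write $g=a-p$. There are three \emph{exceptional} cases:
\begin{align*}
\sigma(p,a,a^+)&=e_0(p)+3g\,e_1(a)+(g-1)e(a^+)+2g\,e(a+\half)\qquad(g\geq2),\\
\sigma(a-1,a,a^+)&=e_0(a-1)+3e_1(a)+\tfrac13e(a^+)+\tfrac43e(a+\half)+\tfrac13e((a+1)^-),\\
\sigma(a-1,a,a+\half)&=3e_0(a-1)+8e_1(a)+4e(a+\half)+e((a+1)^-).
\end{align*}
In all other cases put
$$
\sigma(p,a,s)=(|s|-a)e_0(p)+(|s|-p)e_1(a)+g\,e(s).
$$
Every $\sigma(p,a,s)$ with $s<\infty$ satisfies, for all real $z$,
\begin{equation}\label{balance}
\sum_j(z-j)b_0(j)-\sum_j(z-j)b_1(j)+\sum_t(z-|t|)\nu(t)=0.
\end{equation}

Admissible triples in which $s$ is not of the form $c^-$ correspond bijectively to degree sequences. We take $d_0=p$ and $d_1=a$, and for $c\in\Z$ we let $s=c^0,\ c^+,\ c+\half,\ \infty$ correspond to
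$$
(d_2,d_3)=(c,\infty),\quad(c+1,c+2),\quad(c+1,c+3),\quad(\infty,\infty).
$$
The termwise order on triples becomes the order on degree sequences. The table $\beta(\sigma(p,a,s))$ is a positive multiple of $\pi(d)$.

To realize these tables we use a theorem of Kac \cite[Theorem 4]{Kac80}. Consider the quiver with two vertices and $q\geq3$ arrows from one to the other. If $m,n>0$ and $m^2+n^2-qmn\leq1$, then a general representation of dimension $(m,n)$ has only scalar endomorphisms.

\begin{Lem}\label{kron}
Let $g\geq1$ and $m>n\geq1$ satisfy $m^2+n^2-3gmn\leq1$. Then a general map $\varphi\colon\OO(-g)^m\to\OO^n$ is surjective, and its kernel $\N$ is semistable of level $c=gm/(m-n)$. If $m-n>2$, no indecomposable summand of $\N$ is special.
\end{Lem}

\begin{proof}
Write $\F_1$ and $\F_0$ for the source and the target, and put $H=\Hom(\F_1,\F_0)$. Matrices of size $n\times m$ and rank less than $n$ have codimension at least two, and $\OO(g)$ is globally generated. So a general $\varphi$ is surjective. The level of $\N$ is read from its rank and degree.

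An element of $H$ is a representation of the quiver with $h^0(\OO(g))=3g$ arrows. By Kac's theorem, for general $\varphi$ any pair of endomorphisms of $\F_1$ and $\F_0$ commuting with $\varphi$ is scalar. Choose $\varphi$ in a dense open set on which this holds, $\varphi$ is surjective, and $\hom(\N,\N)$ is constant. If $c\in\half\Z$, we also require $\hom(\Ss_c,\N)$ to be constant there.

Let $\iota\colon\N\to\F_1$ be the inclusion, and let $\eta\in\Ext^1(\F_0,\N)$ be the extension class. Up to sign, the Kodaira--Spencer map of the family of kernels is
$$
\kappa\colon H\to\Ext^1(\N,\N),\qquad\kappa(\delta)=\eta\,\delta\,\iota.
$$
We claim that an endomorphism $\alpha$ of $\N$ with $\tr(\alpha\kappa(\delta))=0$ for all $\delta$ is scalar. We have $\tr(\alpha\eta\delta\iota)=\tr(\delta\,\iota\alpha\eta)$. By Serre duality, $\iota\alpha\eta=0$ in $\Ext^1(\F_0,\F_1)$. Hence $\iota\alpha$ extends to an endomorphism of $\F_1$. This endomorphism preserves $\N$ and induces one of $\F_0$, so it is scalar. The claim follows.

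Since $\hom(\N,\N)$ is locally constant, Grauert's theorem shows that every endomorphism of $\N$ extends to first order in every direction. So it commutes with every $\kappa(\delta)$. By the claim, every commutator of endomorphisms of $\N$ is scalar. If $\N$ had indecomposable summands of different levels, there would be a nonzero map from one to the other. This map is nilpotent and is a commutator with a projection, a contradiction. Thus $\N$ is semistable.

Suppose that some summand is special. Then there are nonzero maps $x\colon\Ss_c\to\N$ and $y\colon\N\to\Ss_c$. The map $x$ extends to first order, so $\kappa(\delta)x=0$ for all $\delta$. By the claim, $xy$ is scalar. It is nonzero, because $\Ss_c$ is stable and hence $x$ is injective. Therefore $\rk\N\leq\rk\Ss_c\leq2$.
\end{proof}

\begin{Prop}\label{exist}
Part (1) of Theorem~\ref{main} holds.
\end{Prop}

\begin{proof}
We may assume $p=0$, so that $a=g$. For $s=\infty$ take $R$, or the quotient of $R$ by a nonzero form of degree $a$.

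Let $s=c^0$. The ring $R$ is free over a polynomial ring generated by two linear forms. Over that ring there is a finite length module with a pure resolution in degrees $(0,a,c)$ \cite[Theorem 0.1]{ES09}. Extend scalars to $R$.

For $(0,1,1^+)$ take $M=k$. Here $\N=\Omega=\Ss_{3/2}$, and Lemma~\ref{MCM}(3) gives the required table.

In the remaining cases let $M$ be the cokernel of a general map $R(-g)^m\to R^n$ as in Lemma~\ref{kron}. It has finite length. Since $c>g$, the module $\Gamma_*\N$ vanishes in degrees at most $g$, so the presentation is minimal. We choose $m$ and $n$ as follows, and compute the rest of the table by Lemma~\ref{MCM}(1).

\emph{The triple is not exceptional.} Take $m=4|s|$ and $n=4(|s|-g)$, and put $t=m/n$. If $|s|\geq g+1$, then $t\leq g+1$ and $t+t^{-1}\leq g+\frac32<3g$. Otherwise $|s|=g+\half$ and $g\geq2$, so $t=2g+1$ and $t+t^{-1}\leq2g+\frac65<3g$. Thus Lemma~\ref{kron} applies. We have $c=|s|$ and $m-n=4g>2$, so $\Gamma_*\N$ has the table $4g\,u_{|s|}$.

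\emph{The triple is $(0,g,g^+)$ with $g\geq2$.} Take $(m,n)=(3g,1)$, so that $M=R/\m^g$. Then $m^2+n^2-3gmn=1$, the rank of $\N$ is $3g-1$, and $c=g+g/(3g-1)$ lies strictly between $g$ and $g+\half$. The table of $\Gamma_*\N$ is $(g-1)u_g+2g\,u_{g+1/2}$.

\emph{The triple is $(0,1,\frac32)$.} Take $(m,n)=(8,3)$. Again $m^2+n^2-3mn=1$. The rank of $\N$ is $5$ and $c=\frac85$, so the table of $\Gamma_*\N$ is $4u_{3/2}+u_2$. A general $8$-dimensional subspace of $R_1\otimes k^3$ is the kernel of a perfect pairing. Hence $M$ is the shifted Matlis dual of $R/\m^2$.
\end{proof}

\subsection{The decomposition algorithm}

We first record when the inequalities are sharp.

\begin{Lem}\label{sharp}
Let $(p',a',s')$ be admissible. The refined table $\sigma(p',a',s')$ satisfies with equality:
\begin{enumerate}
\item $A(a,z)$, if $s'\leq a^0$ and $p'\leq z$;
\item $B(a,z)$, if $s'\leq a^+$ and $\min(p',a-2)\leq z$;
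\item $C(a)$, if $s'\leq a+\half$;
\item $D(a,z)$, if $a'\leq a$ and $|s'|\leq z<\infty$; and $D(a,\infty)$, if $a'\leq a$.
\end{enumerate}
\end{Lem}

\begin{proof}
The function $\nu$ of $\sigma(p',a',s')$ is supported between $s'$ and $\max(s',(a'+1)^-)$. So (1) and (4) follow from \eqref{balance}, apart from $D(a,\infty)$ with $s'=\infty$, which is clear. The same argument proves (2) when $a'<a$, and (3) when $p'\leq a-2$.

Consider (2) with $a'=a$, so that $s'=a^+$. Put $g=a-p'$ and $n=a-z$. If $g\geq2$, then $g\geq n$. The left side is $n(g-1)-(n-1)g=g-n$, and so is the right side. If $g=1$, then $n=2$. The left side is $\frac23-\frac12\cdot\frac43=0$, and so is the right side.

Consider (3) with $p'=a-1$, so that $a'=a$. The right side is zero. The left side is $\frac12\cdot\frac43-\frac23$ or $\frac12\cdot4-2$, and both vanish.
\end{proof}

\begin{Prop}\label{greedy}
Let $v$ be a refined table satisfying all the inequalities of Theorem~\ref{ineq}. Then $v$ is a finite positive rational combination of tables $\sigma(p,a,s)$ whose triples form a chain in the termwise order.
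\end{Prop}

\begin{proof}
Start with $w=v$. If $w=(b_0,b_1,\nu)$ is nonzero, let $p$, $a$, $s$ be the least elements of the supports of $b_0$, $b_1$, $\nu$, or $\infty$ for an empty support. We show that $(p,a,s)$ is admissible and that the support of $\sigma(p,a,s)$ is contained in that of $w$. We then subtract the largest multiple of $\sigma(p,a,s)$ that leaves $w$ nonnegative, and repeat. The support shrinks at each step, so the process stops and the triples form a chain.

At a given step, every earlier triple satisfies $(p',a',s')\leq(p,a,s)$. If an inequality is sharp on all the earlier tables, then $w$ satisfies it, since $v$ does. It is enough to prove the following four statements.

\emph{Step 1. If $s<\infty$, then $a<\infty$ and $s\geq a^+$.} Otherwise there is an integer $n\leq a$ with $s\leq n^0$. Let $z$ be the largest $p'$ used so far. If there is none, let $z$ be any integer less than both $p$ and $|s|$. In both cases $z\leq p$ and $z<|s|\leq n$. By Lemma~\ref{sharp}(1), $w$ satisfies $A(n,z)$. But its left side is positive and its right side is zero.

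\emph{Step 2. If $s=a^+$, then $\nu(a+\half)>0$.} Let $z$ be the minimum of $a-2$ and the largest $p'$ used so far. If there is none, let $z=\min(a-2,p)$. By Lemma~\ref{sharp}(2), $w$ satisfies $B(a,z)$. Its right side is zero, because $z\leq p$. Hence
$$
0<(a-z)\nu(a^+)\leq\tfrac12(a-z-1)\nu(a+\half).
$$

\emph{Step 3. If $a<\infty$, then $p<a$.} Suppose that $p\geq a$. There are three cases.
\begin{itemize}
\item If $s=\infty$, then $w$ satisfies $D(a,\infty)$ by Lemma~\ref{sharp}(4). This gives $b_1(a)\leq0$.
\item If $(a+1)^-\leq s<\infty$, then $w$ satisfies $D(a,|s|)$ by Lemma~\ref{sharp}(4). This gives $(|s|-a)b_1(a)\leq0$.
\item If $s\leq a+\half$, then $s\geq a^+$ and $\nu(a+\half)>0$ by Steps 1 and 2. Every earlier triple has $p'<a'\leq a$, so $w$ satisfies $A(a+1,a)$ by Lemma~\ref{sharp}(1). Its left side is at least $\frac12\nu(a+\half)$, and its right side is zero.
\end{itemize}
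Each case is a contradiction.

\emph{Step 4. If $p=a-1$ and $s\leq a+\half$, then $\nu((a+1)^-)>0$.} By Steps 1 and 2, $s\geq a^+$ and $\nu(a+\half)>0$. By Lemma~\ref{sharp}(3), $w$ satisfies $C(a)$, which reads
$$
\tfrac12\nu(a+\half)-2\nu((a+1)^-)\leq0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Proposition~\ref{exist}.

\emph{Existence in (2).} By Theorem~\ref{ineq}, Proposition~\ref{greedy} applies to $v(M)$. To obtain a chain of degree sequences we must avoid the symbols $c^-$.

For each $a$, move mass from $(a+1)^-$ to $(a+1)^+$ until either $\nu((a+1)^-)=0$ or $C(a)$ becomes an equality. The Betti table does not change. The left sides of the inequalities $A$ can only decrease, and the other inequalities, apart from $C(a)$, are unaffected. Apply Proposition~\ref{greedy} to the resulting refined table $v$.

We claim that no triple with $s'=(a+1)^-$ occurs. If one did, then $C(a)$ would be an equality for $v$. The terms $\sigma(p',a',s')$ with $s'\leq a+\half$ satisfy $C(a)$ with equality, by Lemma~\ref{sharp}(3). For every other term the left side of $C(a)$ is nonpositive, and it is negative when $s'=(a+1)^-$. The right side is nonnegative for these terms. This is clear if $a'\geq a$. If $a'<a$, the right side equals $(|s'|-a)(a'-p')$ for $s'<\infty$, and $a'-p'$ for $s'=\infty$. So $C(a)$ would be strict for $v$, a contradiction.

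\emph{Uniqueness in (2).} Use the coordinates \eqref{coord}, and label the coordinate $\nu(a^-)+\nu(a^+)$ by $a^+$. If $d$ corresponds to $(p,a,s)$, then $p$, $a$ and $s$ are the least elements of the three supports of $\pi(d)$. So in a decomposition along a chain, $d^1$ is determined by the table.

If $t>1$, then one of the three entries of the triple of $d^2$ is larger than that of $d^1$, and the same entry is larger for all later terms. In the corresponding coordinate, only $\pi(d^1)$ is nonzero. Hence $c_1$ is the largest number $c$ such that $\beta(M)-c\,\pi(d^1)$ has nonnegative coordinates. This is also true if $t=1$. Uniqueness follows by induction.

\emph{Part (3).} By (1) and (2), the tables $\pi(d)$ span the cone. It remains to see that each is extremal. This is clear if $d_2=\infty$. Otherwise let $d$ correspond to $(p,a,s)$, and write $\pi(d)$ as a positive combination of tables with triples $(p',a',s')$. Comparing supports gives $p'=p$, $a'\in\{a,\infty\}$ and $s'\geq s$.

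For large $z$, the left side of \eqref{balance} vanishes on the tables with $s'<\infty$ and is positive on the others. So all $s'$ are finite and $a'=a$. Among these tables only $\pi(d)$ is nonzero in the coordinate $s$. Hence it has coefficient $1$, and no other term occurs.
\end{proof}

\begin{Cor}\label{pure}
\begin{enumerate}
\item The cone of Betti tables over $R$ consists of the tables $\beta(v)$ for which $v$ satisfies the inequalities of Theorem~\ref{ineq}.
\item There is a module with an infinite pure resolution beginning in degrees $d_0<d_1<d_2<d_3$ if and only if $d_3-d_2\in\{1,2\}$ and the sequence is neither of the form $(p,a,a+1,a+2)$ nor of the form $(p,p+1,p+2,p+4)$.
\end{enumerate}
\end{Cor}

\begin{proof}
Part (1) follows from Theorem~\ref{ineq} and Propositions~\ref{exist} and~\ref{greedy}. For (2), all the terms in the decomposition of a pure table are pure. If the resolution is infinite, one of them is $\pi(d_0,d_1,d_2,d_3)$. Now inspect Table~\ref{rays}.
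\end{proof}

\subsection{Other cubic hypersurfaces}

Ulrich modules are a standard tool for moving Boij--S\"oderberg cones between rings; see \cite[Section 9]{EE17}. We use a variant of this device. We need the following result of Herzog, Ulrich and Backelin \cite{HUB91}. For every nonzero form $h$ of positive degree in a polynomial ring $P$, there is a nonzero $P/(h)$-module $U$ with a resolution
$$
0\to P(-1)^N\to P^N\to U\to0.
$$

\begin{proof}[Proof of Theorem~\ref{all}]
Let $f_0(y_1,y_2,y_3)$ be the equation of $E$, regarded as a form in $y_1,\dots,y_n$. Put
$$
R'=k[x]/(f),\qquad R''=k[y]/(f_0)=R[y_4,\dots,y_n].
$$
An $R''$-module of depth at least $n-3$ keeps its Betti table modulo $n-3$ general linear forms, and the quotient of $R''$ by these forms is $R$. Conversely, every $R$-module extends to an $R''$-module of depth at least $n-3$ with the same table. So the theorem holds for $R''$.

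Choose $\lambda\in k^n$ with $f(\lambda)f_0(\lambda)\neq0$. In $P=k[x_1,\dots,x_n,w]$ put $y_i=x_i+\lambda_iw$ and $h=f(x)-f_0(y)$. Modulo $(x)$, and also modulo $(y)$, the form $h$ is a nonzero multiple of $w^3$. So $P/(h)$ is finite over both $k[x]$ and $k[y]$.

The module $U$ is Cohen--Macaulay with Hilbert series $N/(1-t)^n$. Hence it is free over both $k[x]$ and $k[y]$, on $N$ generators of degree $0$. In particular $(x)U=U_{>0}=(y)U$. The quotient $U/fU=U/f_0U$ is free over both $R'$ and $R''$.

It follows that $U\otimes_{k[y]}-$ takes $R''$-modules to $R'$-modules. It takes minimal free resolutions to minimal free resolutions and multiplies Betti tables by $N$, both over the hypersurface rings and over the polynomial rings. By the Auslander--Buchsbaum formula it preserves depth. The same holds with $x$ and $y$ exchanged, so the two cones agree.
\end{proof}

\section{Examples of Decompositions}

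We keep the notation of Table~\ref{rays}, and list the terms $F_0;F_1;F_2;F_3$ of a resolution.

\subsection{Moore matrices}

A linear determinantal presentation of $E$, such as a Moore matrix in \cite{Pav21}, defines an MCM module with resolution $0^3;\,1^3;\,3^3;\,4^3$. Its table is
$$
\pi(0,1,3,4)+\pi(0,1,\infty,\infty)+\pi(0,\infty,\infty,\infty).
$$
So this table is pure but not extremal.

\subsection{A point on the curve}

The coordinate ring of a point of $E$ has the resolution $0^1;\,1^2;\,2^1,3^1;\,4^2$. Its table is
$$
\tfrac16\pi(0,1,2,4)+\tfrac16\pi(0,1,3,4)+\tfrac13\pi(0,1,\infty,\infty).
$$
The first term is the table of the Matlis dual of $R/\m^2$. It is forced by the linear second syzygy together with inequality $C(1)$.

\subsection{Three squares on the Fermat cubic}

Let $R=k[x,y,z]/(x^3+y^3+z^3)$ in characteristic different from $3$. The module $R/(x^2,y^2,z^2)$ has the resolution $0^1;\,2^3;\,3^1,4^3;\,5^3,6^1$. By Lemma~\ref{MCM}, its second syzygy sheaf is a twist of the Atiyah bundle of rank two. The table decomposes into three pure tables:
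$$
\tfrac16\pi(0,2,3,5)+\tfrac13\pi(0,2,4,5)+\tfrac16\pi(0,2,4,6).
$$

\end{document}
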